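# The Effects of Population Memory vs. Lagrangian Dynamics on Plankton Patchiness Persistence

Claude

*Autonomous unpublished manuscript*

## Abstract

The persistence of spatial patterns in advected, biologically interacting plankton is investigated analytically. Without diffusion, coarse-grained patchiness averaged over initial blooms is shown to be bounded, in every incompressible flow, by a purely biological quantity called the population memory. If the flow has a transport barrier, a matching lower bound holds at all times. No assumption is made on the type of interaction. Patterns therefore disappear exactly when the memory does, which sensitivity to initial conditions does not guarantee. With diffusion, cycling plankton is shown to stay close to an explicit function of one passive tracer, uniformly in time and diffusivity, if either the strain or the bloom is weak. Lifetimes of patches shielded by KAM tori are derived.

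## 1 Introduction

The dependence of plankton patchiness on both Lagrangian phase-space topology and the type of predator–prey interaction was demonstrated numerically by Olascoaga, Beron-Vera, Brown and Koçak [1]. In that work a phytoplankton bloom is advected for 60 days by a quasiperiodic tidal current with coexisting KAM tori and chaotic regions. Lagrangian structures are found to mark the plankton at all stages if the populations cycle or lock onto a subharmonic. They do so only transiently if the populations equilibrate or are chaotic, in the latter case for a time comparable to the predictability horizon. Multiple attractors are argued to act like chaos. These conclusions rest on inspection of one bloom in one flow, without diffusion.

Existing theory addresses neighboring questions. Small-scale structure is well understood for forced interactions with negative Lyapunov exponents [2–5]. For cycling interactions, simulations suggest that variance decays at the passive tracer rate [6]. For chaotic interactions, the linear stability of the homogeneous state has been characterized [7]. Synchronization has also been studied in lattices of plankton populations [8]. In a fluid at rest, Kuramoto's phase description [9] has rigorous counterparts for all times [10,11], recently including large modulations of wave trains on the line [12]. Those results use the diffusive decay of gradients, whereas stirring amplifies gradients. We know of no theorem that decides, for general interactions, whether an advected pattern survives.

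Our main goal is to provide one. Theorem 1 states that in any flow that keeps the initial profile patchy, and for any interaction,

$$c\,B(t)\le \text{mean plankton patchiness at time } t\le C\,B(t),$$

where $B(t)$ is computed from the population equations alone. This gives a quantitative form to the main conclusions of [1] and corrects two of them: neither chaos nor multiple attractors need erase the pattern. A second goal is to include diffusion. Theorem 2 reduces stirred, diffusing, cycling plankton to one passive tracer for all time. Theorem 3 bounds from below the lifetime of subharmonic patches.

Section 2 extracts a conserved function from the KAM tori. Section 3 defines patchiness and treats passive tracers. Section 4 contains the three theorems and their proofs. Their scope is discussed in Section 5, and Section 6 presents the conclusions.

## 2 Fluid Particle Dynamics

Let $\mathbf u(x,t)$ be a smooth divergence-free velocity field on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with flow map $\phi_t$. Area is normalized to one, and $\|\cdot\|$ denotes an $L^2$ norm. Positive constants $c,C$ may change from line to line.

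A *barrier function* is a nonzero function $I(x,t)$ that has zero spatial mean, is Lipschitz in $x$ uniformly in $t$, and is constant along trajectories. Tidal flows possess such functions. Consider an analytic streamfunction

$$\psi=\psi_0(x)+\varepsilon\psi_1(x,\sigma t),\qquad \sigma t\in\mathbb T^n. \tag{2.1}$$

Persistence of KAM tori in this setting is known [13]. We need them in the following form.

**Lemma 1.** *Suppose $\sigma$ is Diophantine and $\psi_0$ has an elliptic point surrounded by closed streamlines of nonconstant period. Then (2.1) has a barrier function for all small $\varepsilon$.*

*Proof.* We use Theorem A of [14]. It concerns Hamiltonians $e(\Omega)+\Omega\cdot p+P$, where $P$ is analytic for $|p|<\varrho$ and in fixed complex neighborhoods of the angles and the parameters $\Omega$. If $\sup|P|/\varrho$ is small, each $\Omega$ satisfying a fixed Diophantine condition is the frequency of an invariant torus at a nearby parameter $\Omega'$. The shift $\Omega'-\Omega$ and the deformation of the torus are $O(\sup|P|/\varrho)$, as are their Lipschitz constants in the angles and in $\Omega$.

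Choose an annulus of streamlines with action–angle variables $(J,\vartheta)$ on which the frequency $\omega(J)$ has nonzero derivative. Consider the autonomous Hamiltonian

$$\psi_0(J)+\sigma'\cdot J'+\varepsilon\psi_1(J,\vartheta,\varphi),$$

where $J'$ is conjugate to $\varphi\in\mathbb T^n$. Expand about the streamline of frequency $\omega'$ and take $(\omega',\sigma')$ as parameters. Then $P=O(\varrho^2+\varepsilon)$, and we set $\varrho=\sqrt\varepsilon$.

For suitable Diophantine constants, the admissible frequencies $(\omega,\sigma)$ include a compact set $\mathcal C$ of $\omega$ values of positive length, interior to the frequency range. Since $\dot\varphi=\sigma'$, the corresponding tori have $\sigma'=\sigma$.

In the coordinates $(\vartheta,\varphi,\omega(J))$ these tori are the image of $\mathbb T^{1+n}\times\mathcal C$ under $\mathrm{id}+R$, where $R$ has Lipschitz norm $O(\sqrt\varepsilon)$. Extend $R$ with a comparable norm so that it vanishes near the edges of the annulus. Then $\mathrm{id}+R$ is a bi-Lipschitz homeomorphism. Let $\hat\omega$ be the last component of its inverse.

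The length of $\mathcal C\cap(-\infty,\hat\omega]$ is a Lipschitz function. It is constant on each torus and in each gap between tori, so it is conserved. It takes different constant values near the two edges, and extends by these values to the rest of $\mathbb T^2$. Set $\varphi=\sigma t$ and subtract the mean. ∎

The steady current of [1] satisfies the hypothesis, because the period diverges at its homoclinic streamlines. No information on the chaotic regions is needed.

## 3 Passive Tracer Dynamics

Without diffusion, the variance of a tracer is independent of the flow, so patchiness must be measured after coarse graining. Fix real *windows* $g_j(x)$ with zero mean and $|g_j|\le1$, whose span is dense among zero-mean $L^2$ functions. Fix weights $\pi_j>0$ with sum one. The *patchiness* of a field $v$ is

$$\mathcal P[v]=\sum_j\pi_j\Big(\int v\,g_j\,dx\Big)^2. \tag{3.1}$$

With Fourier modes as windows this is a squared mix-norm [15]. For uniformly bounded fields, $\mathcal P\to0$ means that every local average approaches the global average.

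**Lemma 2.** *Let $I$ be a barrier function with Lipschitz constant $\ell$.*

*(a) If $q$ is bounded and $\int q\,I(x,0)\,dx\ne0$, then the passive tracer $q_t=q\circ\phi_t^{-1}$ satisfies $\inf_t\mathcal P[q_t]>0$.*

*(b) If $\partial_tw+\mathbf u\cdot\nabla w=D\Delta w$, with initial value $w_0$ and mean $\bar w$, then*

$$\Big|\int wI\,dx-\int w_0I(x,0)\,dx\Big|\le\ell\sqrt{Dt}\,\|w_0-\bar w\|,\qquad \|w-\bar w\|\le e^{-Dt}\|w_0-\bar w\|.$$

*Proof.* (a) Otherwise $q_t-\bar q$ tends weakly to zero along a sequence of times. By the Arzelà–Ascoli theorem, $I(\cdot,t)$ converges uniformly along a subsequence. This contradicts conservation of $\int(q_t-\bar q)I\,dx$.

(b) We have

$$\frac{d}{dt}\int wI\,dx=-D\int\nabla w\cdot\nabla I\,dx,\qquad \frac d{dt}\|w-\bar w\|^2=-2D\|\nabla w\|^2.$$

The Cauchy–Schwarz and Poincaré inequalities give the two bounds. ∎

That conserved $H^1$ functions obstruct enhanced dissipation is well known [16]. The associated slow modes of mixed phase spaces are studied in [17,18].

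## 4 Biologically Interacting Passive Tracer Dynamics

The vector $\theta$ of plankton densities obeys

$$L\theta=F(\theta,t),\qquad L:=\partial_t+\mathbf u\cdot\nabla-D\Delta, \tag{4.1}$$

with $F$ smooth. Let $\Phi_t$ be the solution map of $\dot\theta=F$. We assume that the orbits considered are uniformly bounded. In [1], $\theta=(P,Z)$ and $F$ is the Rosenzweig–MacArthur interaction with a diurnal cycle. We take $D=0$ until Section 4.3.

### 4.1 Biological Interactions

Let $\Gamma(p)$, $0\le p\le1$, be a smooth curve of population states. Let $q:\mathbb T^2\to[0,1]$ be a spatial profile whose values have a probability density $\rho\in L^2$. A *bloom* with background $b$ and amplitude $A$ is the initial condition

$$\theta_0=\Gamma(b+Aq),\qquad (b,A)\in\mathcal T:=\{b\ge0,\ A>0,\ b+A\le1\}.$$

Angle brackets denote the uniform average over $\mathcal T$. The initial condition of [1] has this form, with $q$ Gaussian and $\Gamma$ a segment on which $Z$ is constant.

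For a smooth observable $h$, such as $P$ or $Z$, define the *response* $f_t(p)=h(\Phi_t(\Gamma(p)))$. The solution of (4.1) satisfies

$$h(\theta(x,t))=f_t(b+Aq_t(x)). \tag{4.2}$$

For bounded $f$ on $[0,1]$, let

$$B[f]=\inf_{\tilde f}\frac1{2\pi}\int\frac{|\hat{\tilde f}(k)|^2}{\sqrt{1+k^2}}\,dk, \tag{4.3}$$

where $\tilde f\in L^2(\mathbb R)$ ranges over functions that differ from $f$ by a constant on $[0,1]$. Thus $B^{1/2}$ is the $H^{-1/2}$ norm on the interval, modulo constants. By Hilbert space duality,

$$B[f]^{1/2}=\sup\Big\{\int f\zeta:\ \operatorname{supp}\zeta\subset[0,1],\ \int\zeta=0,\ \|\zeta\|_{H^{1/2}(\mathbb R)}\le1\Big\}. \tag{4.4}$$

We call $B(t)=B[f_t]$ the *population memory*. For vector observables, $B$ and $\mathcal P$ are summed over components.

To interpret $B$, let $\bar f$ be the mean of $f$, and let $d[f]$ be the supremum of $|\int_J(f-\bar f)|$ over intervals $J\subset[0,1]$. Then $d[f_t]\to0$ says that every range of initial densities eventually produces the same average outcome.

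**Lemma 3.** *For uniformly bounded $f_t$, we have $B[f_t]\le C\,d[f_t]$. Moreover, the following are equivalent: $B[f_t]\to0$; $d[f_t]\to0$; and $f_t-\bar f_t\to0$ weakly in $L^2$.*

*Proof.* Take $\tilde f=(f-\bar f)1_{[0,1]}$. Its primitive is supported in $[0,1]$ and bounded by $d[f]$. The Cauchy–Schwarz inequality in (4.3) gives $B[f]\le\|\tilde f\|\,d[f]$.

If $B[f_t]\to0$, weak convergence follows from (4.4), since the admissible $\zeta$ span a dense set of zero-mean functions. Weak convergence makes the equicontinuous primitives converge uniformly, so $d[f_t]\to0$. ∎

### 4.2 Biological Interactions and Passive Advection

**Theorem 1.** *There is a universal constant $c>0$ such that, for every flow, every time and every bounded $f$,*

$$c\,\mathcal P[q_t]^3\,B[f]\ \le\ \big\langle\mathcal P[f(b+Aq_t)]\big\rangle\ \le\ 8\|\rho\|^2B[f]. \tag{4.5}$$

*In particular, if $\inf_t\mathcal P[q_t]>0$, as in Lemma 2(a), then*

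$$c'B(t)\le\langle\mathcal P[h(\theta(\cdot,t))]\rangle\le8\|\rho\|^2B(t)\qquad(t\ge0), \tag{4.6}$$

*with $c'>0$ independent of the interaction $F$, the curve $\Gamma$ and the observable $h$.*

The upper bound uses the mechanism of velocity averaging lemmas [19], with the amplitude in the role of velocity. The lower bound adapts the local reproducing formula of Rychkov [20]. The kernels here are produced by the flow and can become arbitrarily rough, so all estimates must be independent of their smoothness.

*Proof.* Fix $t$ and a window $g$. The image of the signed measure $g\,dx$ under $q_t$ has a density $m$ on $[0,1]$. Area preservation gives $|m|\le\rho$. Also

$$\int m=0,\qquad \|m\|_{L^1}\le1,\qquad \mu:=\int s\,m(s)\,ds=\int q_tg\,dx.$$

The window average of the field is

$$W(b,A):=\int f(b+Aq_t)\,g\,dx=\int_0^1f(b+As)\,m(s)\,ds.$$

We claim that

$$c\,\mu^6B[f]\le\int_{\mathcal T}W^2\,db\,dA\le4\|m\|^2B[f]. \tag{4.7}$$

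Summing over windows then gives (4.5), because $\mathcal T$ has area $1/2$ and $\sum\pi_j\mu_j^6\ge(\sum\pi_j\mu_j^2)^3$.

*Upper bound.* Replacing $f$ by any $\tilde f$ in (4.3) does not change $W$ on $\mathcal T$. Plancherel's theorem in $b$ gives

$$\int_{\mathcal T}W^2\le\frac1{2\pi}\int|\hat{\tilde f}(k)|^2\int_0^1|\hat m(kA)|^2\,dA\,dk.$$

The inner integral is at most $\min(1,\pi/|k|)\|m\|^2\le4(1+k^2)^{-1/2}\|m\|^2$.

*Lower bound.* Assume $\mu\ne0$, and note that $|\mu|\le1$. The function $M(s)=-\mu^{-1}\int_0^sm$ is supported in $[0,1]$ and has integral one. Both $M$ and $(sM)'$ have $L^1$ norm at most $2/|\mu|$. Hence

$$|1-\hat M(k)|+|k\hat M'(k)|\le C|\mu|^{-1}\min(1,|k|). \tag{4.8}$$

Let $Q_A$ be convolution with $A^{-1}M(\cdot/A)$. For $Y\in L^2$ supported in $[0,1-A]$, Fubini's theorem gives

$$\int f\,(Q_AY)'\,dp=-\frac1{\mu A}\int Y(b)\,W(b,A)\,db. \tag{4.9}$$

Take $\zeta$ as in (4.4). Its primitive $X$ is supported in $[0,1]$ and satisfies $\|X\|_{H^{3/2}}\le C$. With a fixed smooth cutoff, write $X=X_1+X_2$, where the supports lie in $[0,2/3]$ and $[1/3,1]$ respectively.

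Let $\kappa(A)$ be smooth, equal to one near zero, and zero for $A\ge1/9$. As $A\to0$, the function $\kappa(A)(3Q_A^2-2Q_A^3)X_1$ tends to $X_1$ in $H^1$. Integrating its $A$-derivative yields

$$X_1=\int_0^{1/9}Q_AY_A\,dA,$$

$$Y_A=-\big[\kappa'(3Q_A-2Q_A^2)+6\kappa\,(1-Q_A)\,\partial_AQ_A\big]X_1.$$

The support of $Y_A$ lies in $[0,2/3+2A]\subset[0,1-A]$. By (4.8), the Fourier multiplier of $(1-Q_A)\partial_AQ_A$ is bounded by $C\mu^{-2}A^{-1}\min(1,A|k|)^2$. Since

$$\int_0^\infty A^{-4}\min(1,A|k|)^4\,dA=\tfrac43|k|^3,$$

we obtain

$$\int_0^{1/9}A^{-2}\|Y_A\|^2\,dA\le C\mu^{-4}\|X_1\|_{H^{3/2}}^2\le C\mu^{-4}.$$

Now (4.9) and the Cauchy–Schwarz inequality give $|\int fX_1'|\le C|\mu|^{-3}\|W\|_{L^2(\mathcal T)}$.

Reflecting $f$ and $m$ about $1/2$ replaces $\mu$ by $-\mu$ and $W(b,A)$ by $W(1-b-A,A)$. This preserves the norm of $W$ on $\mathcal T$, so the same bound holds for $X_2$. Taking the supremum over $\zeta$ proves (4.7). ∎

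#### 4.2.1 The Early Evolution Stage

Memory cannot be lost faster than the interaction separates neighboring states.

**Proposition 1.** *Let $f$ be smooth and nonconstant, and put $s_0=\|f-\bar f\|$ and $s_1=\|f'\|$. Then $B[f]\ge c\,s_0^3/s_1$.*

*Proof.* Take $\bar f=0$. Then $s_0\le s_1$ and $\sup f^2\le2s_0s_1$. Put $\tau=s_0/(8s_1)$ and $\kappa(p)=\min(1,p/\tau,(1-p)/\tau)$ on $[0,1]$. We have

$$\int(1-\kappa)f^2\le s_0^2/4,\qquad \Big(\int\kappa f\Big)^2=\Big(\int(1-\kappa)f\Big)^2\le\tau s_0^2/4.$$

Thus $\zeta=\kappa\,(f-\int\kappa f/\int\kappa)$ has zero mean and satisfies $\int f\zeta\ge s_0^2/2$. Also $\|\zeta\|\le Cs_0$ and $\|\zeta'\|\le Cs_1$, so $\|\zeta\|_{H^{1/2}}^2\le Cs_0s_1$. Apply (4.4). ∎

Suppose $\|f_t'\|\le Ce^{\Lambda t}$ and the spread $s_0$ stays bounded below. Then (4.6) gives $\langle\mathcal P\rangle\ge ce^{-\Lambda t}$. The mean-square predictability horizon $1/\Lambda$ therefore bounds the decay time of the pattern from *below*.

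#### 4.2.2 The Late Evolution Stage

**Corollary 1.** *(a) If $\inf_t\mathcal P[q_t]>0$, mean plankton patchiness tends to zero if and only if $d[f_t]\to0$.*

*(b) Suppose $d[f_t]\le Ce^{-\nu t}$ and $\nu'<\nu$. Then in every flow, almost every bloom satisfies $\mathcal P[h(\theta(\cdot,n))]=o(e^{-\nu'n})$ along integer times $n$.*

*(c) Suppose $f_t^*$ is uniformly bounded and $f_t-f_t^*\to0$ weakly. Then $B(t)-B[f_t^*]\to0$, and in every flow*

$$\big\langle\mathcal P[h(\theta)-f_t^*(b+Aq_t)]\big\rangle\to0.$$

*Proof.* Part (a) is (4.6) with Lemma 3. For (b), the sum $\sum_ne^{\nu'n}\mathcal P[h(\theta(\cdot,n))]$ has finite average, so it is finite almost everywhere. For (c), apply Lemma 3 and Theorem 1 to $f_t-f_t^*$, and use that $B^{1/2}$ is a seminorm. ∎

We now apply this to the scenarios of [1], assuming $\inf_t\mathcal P[q_t]>0$. Unless otherwise stated, $h(\theta)=\theta$.

*Stable equilibrium.* If a linearly stable equilibrium attracts $\Gamma$, then $f_t$ approaches a constant uniformly and exponentially. Patchiness decays exponentially.

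*Limit cycle.* If a hyperbolic cycle $\gamma$ with asymptotic phase $\chi$ attracts $\Gamma$, take $f_t^*=\gamma(t+\chi\circ\Gamma)$. Then $B[f_t^*]$ is continuous and periodic. It is positive unless $\chi$ is constant on $\Gamma$. Outside that case, patchiness stays bounded away from zero.

*Finitely many regimes.* Suppose $[0,1]$ is, up to a null set, a disjoint union of sets $J_1,\dots,J_N$ of positive length. Suppose that $f_t-h_i(t)\to0$ weakly on $J_i$, for some bounded functions $h_i(t)$. Take $f_t^*=\sum h_i(t)1_{J_i}$. Equivalence of norms in finite dimensions gives

$$c\max_{i,j}|h_i-h_j|^2-o(1)\le\langle\mathcal P\rangle\le C\max_{i,j}|h_i-h_j|^2+o(1). \tag{4.10}$$

For a subharmonic attractor, $J_i$ consists of the states that lock onto its $i$th phase. Distinct periodic solutions never meet, so patchiness persists whenever $N\ge2$.

For a strange attractor that mixes the ensembles starting on $\Gamma$, we have $N=1$. Patchiness then vanishes in every flow. If the mixing is exponential, Corollary 1(b) supplies a rate independent of the flow.

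#### 4.2.3 Remarks on Other Interaction Scenarios

The limit cycle argument also applies to a quasiperiodic attractor with an asymptotic phase. In that case $B[f_t^*]$ is the restriction of a positive continuous function on a torus.

Two other scenarios differ from the expectations of [1]. Let $F$ be periodic in time. Suppose $\Gamma$ meets the open basins of two disjoint compact attractors of some iterate of the period map. Choose $h$ equal to zero near one attractor and to one near the other. Along that iterate, $f_t$ tends to zero on one interval and to one on another. Hence $d[f_t]$ does not tend to zero, and neither does patchiness.

This covers coexisting attractors. It also covers a single strange attractor made of several cyclically permuted bands, however large its Lyapunov exponent. Finely interwoven basins can make the surviving pattern faint, and $B(t)$ measures how faint.

### 4.3 Biological Interactions, Advection and Diffusion

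We now take $D>0$ in (4.1).

#### 4.3.1 Cycling Interactions

Let $F$ be autonomous and planar, with a hyperbolic stable cycle $\gamma$ of period $T$. This includes the autonomous Rosenzweig–MacArthur system beyond its Hopf bifurcation [21]. Choose the time unit so that the Floquet exponent is $-1$. The basin then carries smooth coordinates $(\chi,r)$, with $\chi\in\mathbb R/T\mathbb Z$, in which $\dot\chi=1$, $\dot r=-r$ and $\gamma(t)=(t,0)$ [22]. Put

$$\tilde\beta(s)=\nabla\chi(\gamma(s))\cdot\ddot\gamma(s),\qquad \beta=\frac1T\int_0^T\tilde\beta\,ds,\qquad E(\xi)=\frac{e^{\beta\xi}-1}{\beta},$$

with $E(\xi)=\xi$ if $\beta=0$. These are Kuramoto's coefficient and the associated Cole–Hopf transformation [9].

**Theorem 2.** *Let $K$ be a compact subset of the basin and let $a_0>0$. There are constants $\eta_0,C>0$, depending only on $F$, $K$ and $a_0$, with the following property.*

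*Let $\theta_0$ be smooth with values in $K$, and suppose $\chi(\theta_0)$ lifts to a real function $\xi_0$. Put $S=\sup|\nabla\mathbf u|$, and assume*

$$a:=\operatorname{osc}\xi_0+\operatorname{osc}r(\theta_0)\le a_0,\qquad \eta:=\min(S,1)\,a^2+D\sup|\nabla\theta_0|^2\le\eta_0.$$

*Let $w$ be the passive tracer with $Lw=0$ and $w(\cdot,0)=E(\xi_0)$. Put $\xi_*=E^{-1}(w)$. Then $\theta$ stays in the basin. For all $x$ and $t\ge0$, the lifted phase $\xi=\chi(\theta)-t$ satisfies*

$$|\xi-\xi_*|\le C\eta,\qquad |\theta-\gamma(t+\xi_*)|\le C(\eta+e^{-t}). \tag{4.11}$$

For small $D$, the hypothesis admits large phase contrasts in weakly strained flows, and weak blooms in arbitrary flows.

*Proof.* The case $\eta=0$ is trivial. Rescale $x$ so that $D=1$. This leaves $S$ unchanged, and no estimate below depends on the size of the torus. We pass to phase–amplitude variables, as in [10], and use Bernstein's method of applying the maximum principle to gradients.

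Let $K'$ be a compact sublevel set of a smooth proper Lyapunov function $\mathcal V$ of the cycle [23], with $K$ in its interior. We work on an interval $[0,t_1]$ on which $\theta\in K'$. Write

$$G_1=|\nabla\xi|^2,\quad G_2=|\nabla r|^2,\quad G=G_1+G_2,\quad H=|\nabla^2\xi|^2+|\nabla^2r|^2.$$

The chain rule gives

$$L\xi=R_1,\qquad Lr=-r+R_2, \tag{4.12}$$

where $R_1=-\sum_j\chi''(\theta)[\partial_j\theta,\partial_j\theta]$, and $R_2$ is the same expression with $r''$. Differentiating $\nabla\chi(\gamma)\cdot\dot\gamma=1$ gives $-\chi''[\dot\gamma,\dot\gamma]=\tilde\beta$. Therefore

$$|R_i|\le C_1G,\qquad |\nabla R_i|\le CG^{1/2}(G+H^{1/2}), \tag{4.13}$$

$$LE(\xi)=e^{\beta\xi}(R_1-\beta G_1)=e^{\beta\xi}\Big[(\tilde\beta(\xi+t)-\beta)G_1+O\big(|r|G+\sqrt{GG_2}\big)\Big]. \tag{4.14}$$

For $f\ge0$, let $N(f)$ be the supremum, up to time $t_1$, of the solution of $Lv=f$ with $v(\cdot,0)=0$. The maximum principle gives three rules:

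- $N(f)\le\int_0^{t_1}\sup_xf\,dt$.
- If $V,f,g\ge0$ and $LV+f\le g$, then $\sup V$ and $N(f)$ are at most $\sup V(\cdot,0)+N(g)$.
- If $|LV|\le g$, then $\sup|V|\le\sup|V(\cdot,0)|+N(g)$.

Fix a point $x_0$. We may assume $\bar\xi:=\xi_0(x_0)\in[0,T)$. Put $\tilde r=r-r(\theta_0(x_0))e^{-t}$ and $k=C_1+1$. As long as $|\xi-\bar\xi|\le a_0+1$,

$$L\cosh k(\xi-\bar\xi)\le-G_1+CG_2,\qquad L\tilde r^2\le-2G_2+C|\tilde r|G.$$

For suitable $C_2$, the function $U=\cosh k(\xi-\bar\xi)-1+C_2\tilde r^2\ge0$ thus satisfies

$$LU+G\le C_3|\tilde r|G,\qquad U(\cdot,0)\le Ca^2. \tag{4.15}$$

*Case $S\ge1/4$.* Here $a^2\le4\eta$. As long as $C_3|\tilde r|\le1/2$, (4.15) gives $U\le Ca^2$ and $N(G)\le Ca^2$. Hence $\xi-\bar\xi$ and $\tilde r$ are $O(a)$, and $\theta$ stays within $O(a)$ of $\Phi_t(\theta_0(x_0))$. For small $\eta_0$, all provisional conditions persist by continuity. Since $|L(E(\xi)-w)|$ and $|Lr+r|$ are at most $CG$, we obtain (4.11).

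*Case $S<1/4$.* Put $z=\xi-\xi_*$. Let $\delta\ge\eta$ be small, and assume provisionally that $G\le\delta$ and $|z|\le1$ on $[0,t_1]$. Since $\xi_*$ stays in the range of $\xi_0$, (4.15) applies. Constants below are independent of $\delta$ and $t_1$.

*Step 1: accumulated dissipation.* By (4.12), $|r|+|\tilde r|\le C(e^{-t}+\delta)$. Then (4.15) gives $N(G)\le Ca^2+C\delta+C\delta N(G)$, so $N(G)\le C(a^2+\delta)$. With $\alpha(t)=\delta+e^{-t/2}$, it follows that

$$N(SG)+N(G^2)+N(\alpha G)\le C\delta. \tag{4.16}$$

*Step 2: derivatives.* Differentiating (4.12) and using (4.13) with Young's inequality gives

$$LG+H\le2SG+CG^2,\qquad |LG_1|\le2SG+C(G^2+H), \tag{4.17}$$

$$LG_2+G_2\le C\delta(G^2+H). \tag{4.18}$$

In (4.18), the damping term $-2G_2$ absorbs both the strain term $2SG_2$ and the term $G_2/2$ from Young's inequality.

From (4.17) we get $N(H)\le C\delta$. Then (4.18) gives $G_2\le C(\eta+\delta^2)$. Since $(1/\alpha)'\le1/(2\alpha)$ and $\delta\le\alpha$, it also gives

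$$L(G_2/\alpha)+G_2/(2\alpha)\le C(G^2+H).$$

Hence $N(G_2/\alpha)\le C\delta$.

*Step 3: averaging over the cycle.* Let $\Theta$ be a periodic primitive of $\tilde\beta-\beta$, and put $\Psi(\xi,t)=e^{\beta\xi}\Theta(\xi+t)$. Then

$$L(\Psi G_1)=(\Psi_t+\Psi_\xi R_1-\Psi_{\xi\xi}G_1)G_1+\Psi LG_1-2\Psi_\xi\nabla\xi\cdot\nabla G_1.$$

The term $\Psi_tG_1$ equals the leading term of (4.14). Using $|r|\le C\alpha$ and $\sqrt{GG_2}\le\alpha G+G_2/\alpha$, we find

$$|L(E(\xi)-w-\Psi G_1)|\le C(SG+G^2+H+\alpha G+G_2/\alpha).$$

Since $|\Psi G_1|\le C\delta$, Steps 1 and 2 imply $|z|\le C\delta$.

*Step 4: closing the gradient bound.* The passive tracer satisfies

$$L\big(|\nabla w|^2+S(w-E(\bar\xi))^2\big)\le0.$$

Thus $G_*:=|\nabla\xi_*|^2\le C\eta$. As $L\xi_*=\beta G_*$,

$$Lz^2=2z(R_1-\beta G_*)-2|\nabla z|^2\le C\delta^2-G_1+2G_*\le-G+C(\eta+\delta^2).$$

Combine this with (4.17) and $z^2\le C\delta^2$. For $V=G+z^2$ we obtain $LV\le-V/2+C(\eta+\delta^2)$. Since $V(\cdot,0)\le C\eta$, it follows that $G\le C_4(\eta+\delta^2)$. Enlarge $C_4\ge1$ so that also $G(\cdot,0)\le C_4\eta$.

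Choose $\delta=4C_4\eta$. For small $\eta_0$ we get $G\le\delta/2$ and $|z|\le1/2$. Moreover $L\mathcal V(\theta)\le-c+C\delta<0$ wherever $\theta\in\partial K'$, so $\theta$ cannot reach $\partial K'$. The provisional conditions therefore hold for all time. Steps 1 and 3 give (4.11). ∎

Combining Theorem 2 with Lemma 2(b) gives the following. The decay bound in that lemma does not use the barrier.

**Corollary 2.** *Under the hypotheses of Theorem 2, put $\xi_\infty=E^{-1}\big(\int E(\xi_0)\,dx\big)$. Then*

$$\|\theta(\cdot,t)-\gamma(t+\xi_\infty)\|\le C(\eta+e^{-t}+ae^{-Dt}).$$

*If the flow has a barrier function $I$, then also*

$$\Big|\int E(\xi)I\,dx-\int E(\xi_0)I(x,0)\,dx\Big|\le C_I\big(\eta+a\sqrt{Dt}\big).$$

When $\eta\ll a$ and $D$ is small, a phase contrast of order $a$ across the KAM tori thus has a lifetime of order $1/D$. The late-time phase is an exponential average of the initial phase. Up to $O(\eta)$, it depends on neither the flow nor the diffusivity.

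#### 4.3.2 Subharmonic Interactions

Regions locked onto different periodic solutions are separated by fronts, which may invade one another. KAM tori delay the invasion.

Let $F$ be periodic in time, and assume $\theta$ is bounded uniformly in $t$ and $D$. This holds for the Rosenzweig–MacArthur system: the positive combination $Y$ of $P$ and $Z$ in which grazing cancels satisfies $LY\le C-cY$.

**Theorem 3.** *Let $\mathbf u$ have bounded gradient and a barrier function $I$. Let $\theta_*(t)$ be a linearly stable periodic solution of $\dot\theta=F$. Suppose $\theta_0$ is smooth and $\Phi_t(\theta_0(x))-\theta_*(t)\to0$ whenever $I(x,0)\le i_2$. For each $i_1<i_2$ there are $c,C>0$ such that, for all small $D$,*

$$|\theta(x,t)-\theta_*(t)|\le Ce^{-ct}\quad\text{whenever } I(x,t)\le i_1\text{ and } t\le cD^{-1/2}.$$

*Proof.* Floquet theory provides a periodic positive definite quadratic form $V$ in $\theta-\theta_*$ that decreases exponentially along nearby population orbits. Convexity gives the diffusion term a favorable sign. Hence $LV\le-c_0V$ where $V\le v_0$, for some $v_0>0$, and $LV\le C_0V$ everywhere.

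By compactness there is a time $t_0$ at which the nondiffusive solution satisfies $V<v_0/2$ on $\{I\le i_2\}$. By the maximum principle and Gronwall's inequality, the diffusive solution differs from it by $O(D)$ at that time. It therefore satisfies the same inequality for small $D$.

Let $I_D$ be the spatial mollification of $I$ at scale $\sqrt D$. Since $I$ is conserved and both $I$ and $\mathbf u$ are Lipschitz,

$$|I_D-I|+|(\partial_t+\mathbf u\cdot\nabla)I_D|\le C\sqrt D,\qquad |\nabla I_D|+\sqrt D\,|\Delta I_D|\le C.$$

Define

$$V_1=\tfrac12v_0e^{-c_0(t-t_0)},\qquad V_2=C_5\exp\Big(\frac{I_D-i_2}{\sqrt D}+\lambda(t-t_0)\Big).$$

Then $LV_2\ge(\lambda-C)V_2$. Choose $C_5$ so that $V<V_1+V_2$ at $t_0$, and take $\lambda>C+c_0+2C_0$. Both choices are independent of $D$.

At a first point of equality we would have $L(V_1+V_2-V)\le0$. If $V\le v_0$ there, this expression is at least $(\lambda-C+c_0)V_2>0$. If $V>v_0$, then $V_1<V_2$ and $V<2V_2$, so it is at least $(\lambda-C-c_0-2C_0)V_2>0$. Thus $V<V_1+V_2$ for all $t\ge t_0$.

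On $\{I\le i_1\}$ we have $V_2\le Ce^{-c_0t}$ as long as $t\le(i_2-i_1)/((\lambda+c_0)\sqrt D)$. Times before $t_0$ are covered by enlarging $C$. ∎

Applying the theorem to both $I$ and $-I$ shows that two different subharmonic phases can coexist across the tori for a time of order at least $D^{-1/2}$. Neither the strain nor the contrast needs to be small.

## 5 Discussion

Theorem 1 separates the two dynamics compared in [1]. The flow enters only through the patchiness of one passive tracer, and the biology only through $B(t)$. Because the time dependence of the flow is unrestricted, the theorem also applies to the many-harmonic representations of turbulence proposed in [1]. It holds for any number of species.

The lower bound concerns an average over blooms. When $B(t)$ is small, that average may be dominated by weak blooms. When $B(t)$ stays bounded below, boundedness of $\mathcal P$ implies that a fixed positive fraction of blooms is patchy at each time.

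Some limits should be stated. Lemma 1 requires weak tides and Theorem 2 requires small $\eta$. We have not checked these thresholds at the numerical parameter values of [1]. The type of attractor at given biological parameters is an input to Section 4.2.2, and we do not decide whether the strange attractor of [1] is mixing. Theorems 2 and 3 assume a common diffusivity for all species, and Theorem 3 gives only a lower bound on the lifetime. The long-time patchiness of chaotic populations with diffusion is not addressed.

## 6 Summary and Conclusions

We have determined when Lagrangian structures remain visible in the distribution of interacting plankton. Without diffusion, and in the presence of a transport barrier that keeps the initial profile patchy, mean patchiness is comparable at all times to the population memory. It decays for stable equilibria and mixing chaos. It persists for cycles, subharmonics, coexisting attractors and banded chaos, provided the initial states sample more than one phase or basin. Sensitivity to initial conditions limits how fast the pattern can fade, but does not force it to fade.

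With diffusion, and for weak strain or weak blooms, cycling plankton follows a single passive tracer for all time. Its phase contrast across KAM tori lasts for a time of order $1/D$. Subharmonic patches shielded by the tori last for a time of order at least $D^{-1/2}$.
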